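# Existence of Plasma Sheaths in an Oblique Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stationary Vlasov–Poisson system on a half-line with an absorbing wall and a uniform magnetic field oblique to the wall. We construct monotone sheaths for every angle, field strength and wall potential, provided that the ions are supersonic along the field and have low temperature. At arbitrary temperature, the kinetic Chodura criterion is necessary for a monotone, exponentially decaying sheath, and it is sufficient in a strong field. For cold ions we characterize solvability and justify Chodura's decomposition into a magnetic presheath and a Debye sheath.

*Keywords:* Vlasov–Poisson system, Magnetized sheath, Chodura criterion.

*2020 Mathematics Subject Classification:* 35Q83, 34C11, 76X05, 82D10.

## 1 Introduction

The aim of this paper is to construct the boundary layer, or *sheath*, that forms when a magnetized plasma touches a wall which the field lines meet obliquely. The wall collects electrons faster than ions and so acquires a negative potential. The sheath is the region where this potential is screened. The oblique geometry is that of the divertor plates of fusion devices, where the sheath supplies the boundary conditions for the bulk plasma.

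Without a magnetic field, Bohm [3] found that ions must enter the sheath at no less than the sound speed; see the review [12]. Chodura [4] treated an oblique field by particle simulation and a fluid model, and made two predictions. First, it is the velocity *along the field* that must be at least sonic. Second, when the Debye length is much smaller than the gyroradius, the layer splits into a quasi-neutral magnetic presheath and a thin Debye sheath. These predictions were developed in [1, 13, 14] by formal asymptotics and numerical integration.

A kinetic form of the criterion was derived by Claassen–Gerhauser [5], and in greater generality by Geraldini–Brunner–Parra [6] through a perturbative expansion with an exponential ansatz. Kinetic profiles at shallow angles were computed numerically in [7, 8], under the assumption that the potential is monotone. We know of no proof that such a layer exists.

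The stationary problem reads

$$
\begin{gathered}
\xi_1\partial_xF+(\partial_x\Phi\,e_1+\Omega\,\xi\times b)\cdot\nabla_\xi F=0,\qquad x>0,\ \xi\in\mathbb R^3,\\
\partial_{xx}\Phi=n_i-e^{-\Phi},\qquad n_i:=\int_{\mathbb R^3}F\,d\xi,\\
F(0,\xi)=0\ \ (\xi_1>0),\qquad \Phi(0)=\Phi_b>0,\qquad \lim_{x\to\infty}(F,\Phi)=(F_\infty,0).
\end{gathered}\tag{1.1}
$$

Here $F$ is the ion distribution, $-\Phi$ is the electrostatic potential, and $e^{-\Phi}$ is the electron density. The direction of the field is $b=(a,0,c)$, where $a=\sin\alpha$, $c=\cos\alpha$, and $\alpha\in(0,\pi/2)$ is its angle with the wall. The constant $\Omega>0$ is the ratio of the Debye length to the ion sound gyroradius. We write

$$
E:=-\partial_x\Phi,\quad w:=-\xi\cdot b,\quad \zeta=\zeta_1+i\zeta_2:=(a\xi_3-c\xi_1)+i\xi_2,\quad u:=-\xi_1=aw+c\zeta_1 .
$$

Thus $w$, $\zeta$ and $u$ are the parallel velocity, the perpendicular velocity and the velocity toward the wall. The *kinetic Chodura criterion*, in strict form, is

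$$K:=\int_{\mathbb R^3}w^{-2}F_\infty\,d\xi<1.\tag{1.2}$$

For *cold ions* entering along the field with speed $U>0$, the velocity is a function of $x$. With $J:=aU$, the problem becomes the Euler–Poisson system

$$
\begin{gathered}
-u\,\partial_xw=aE,\qquad -u\,\partial_x\zeta=i\Omega\zeta+cE,\qquad \partial_{xx}\Phi=J/u-e^{-\Phi},\qquad u>0,\\
\Phi(0)=\Phi_b>0,\qquad \lim_{x\to\infty}(w,\zeta,\Phi)=(U,0,0).
\end{gathered}\tag{1.3}
$$

We now recall the related mathematical results. Unmagnetized fluid sheaths were constructed in [15], and their role in the quasi-neutral limit was studied in [9]. Kinetic sheaths were constructed in [2, 16]. In particular, Suzuki–Takayama [16] determined when (1.1) is solvable for $\Omega=0$, and Suzuki–Takayama–Zhang [17] studied the stability of these solutions. The kinetic constructions use the energy integral to express $n_i$ as a function of $\Phi$, which is impossible in an oblique field. Stationary solutions with magnetic fields are known in bounded domains [11] and in a half-space with gravity [10]. In those settings no quasi-neutral state has to be matched at infinity.

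In this paper, we solve (1.3) for all values of the parameters for which a solution exists. We then solve (1.1) at low temperature, with no restriction on $\alpha$, $\Omega$ or $\Phi_b$, and at arbitrary temperature for large $\Omega$. To our knowledge, these are the first existence theorems for sheaths in an oblique magnetic field.

Section 2 states the main theorems. Section 3 reduces the low temperature theorem to three propositions, and Section 4 contains preliminaries. Cold ions are treated in Section 5, the ion density is estimated in Section 6, and the necessary conditions are proved in Section 7. Appendix A deals with the limit $\Omega\to0$.

**Notation.** We identify $\xi$ with its orthonormal coordinates $(w,\zeta)$ and put $\partial_u:=a\partial_w+c\partial_{\zeta_1}$. For $0<\kappa_1\le\kappa_2$, let

$$\mathcal S=\mathcal S(\kappa_1,\kappa_2):=\{\Phi\in W^{2,\infty}(0,\infty)\mid \Phi(0)=\Phi_b,\ \kappa_1\Phi\le E\le\kappa_2\Phi\}.$$

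Every $\Phi\in\mathcal S$ is positive, and $e^{-\kappa_2h}\le\Phi(x+h)/\Phi(x)\le e^{-\kappa_1h}$ for $h\ge0$. Generic positive constants are denoted by $C$.

## 2 Main Results

Unless stated otherwise, $\alpha\in(0,\pi/2)$, $\Omega>0$ and $\Phi_b>0$ are arbitrary. We begin with cold ions.

**Theorem 2.1 (Cold ions).** *The problem (1.3) has a classical solution if and only if $U\ge1$. In that case it has a solution for which $\Phi$ is strictly decreasing and $u\ge J$. If $U>1$, the solution is unique.*

To describe the double structure, suppose that $aU<1<U$ and set $\Phi_c:=-\log J$. Define

$$
u_*(\phi):=Je^{\phi},\quad w_*(\phi):=U+\frac{1-e^{-\phi}}U,\quad S(\phi):=U^2+2\phi-w_*^2-\frac{(u_*-aw_*)^2}{c^2}.
$$

The magnetic presheath $\Phi^C$ is given by

$$z=\int_{\Phi^C(z)}^{\Phi_c}\frac{1-u_*(\phi)^2}{c\sqrt{S(\phi)}}\,d\phi,\qquad z\ge0.\tag{2.1}$$

For $\Phi_b>\Phi_c$, the Debye sheath $\Phi^D$ is the decreasing solution of

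$$\partial_{xx}\Phi^D=J\{1+2(\Phi^D-\Phi_c)\}^{-1/2}-e^{-\Phi^D},\qquad \Phi^D(0)=\Phi_b,\quad \Phi^D(\infty)=\Phi_c.\tag{2.2}$$

**Theorem 2.2 (Double structure).** *Let $aU<1<U$ and $\Phi_b>\Phi_c$. The potential $\Phi^\Omega$ of Theorem 2.1 satisfies*

$$\lim_{\Omega\to0}\ \sup_{x\ge0}\left|\Phi^\Omega(x)-\Phi^C(\Omega x)-\Phi^D(x)+\Phi_c\right|=0.$$

We turn to (1.1). Throughout the paper, $F_\infty\in C^2(\mathbb R^3)$ is nonnegative, has integral one, and depends only on $(w,|\zeta|)$. Moreover, for some $r,A>0$,

$$F_\infty=0\ \text{ for }w\le r,\qquad \sum_{k=0}^2|\nabla^kF_\infty|\le Ae^{-|\xi|^2/A}.\tag{2.3}$$

**Definition 2.3.** A pair $(F,\Phi)$ is a *sheath* if the following hold:

1. $\Phi\in\mathcal S(\kappa_1,\kappa_2)$ for some $\kappa_1,\kappa_2>0$.
2. $F$ is constant along the characteristics in $\{x>0\}$ and vanishes on those that come from the wall. Moreover, $F(x,\cdot)\to F_\infty$ uniformly as $x\to\infty$.
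3. The Poisson equation in (1.1) holds almost everywhere.

**Theorem 2.4 (Low temperature).** *Let $U>1$ and $r,B>0$. There exist $\theta_0,C>0$, depending only on $\alpha,\Omega,\Phi_b,U,r,B$, with the following property. If $0<\theta\le\theta_0$ and*

$$F_\infty+\sqrt\theta\,|\nabla F_\infty|\le B\theta^{-3/2}\exp\left(-\frac{|\xi+Ub|^2}{B\theta}\right),\tag{2.4}$$

*then (1.1) has a sheath. Its potential differs from that of Theorem 2.1 by at most $C\sqrt\theta$.*

**Theorem 2.5 (Strong field).** *Suppose that (1.2) holds. There exists $\Omega_0=\Omega_0(F_\infty,\alpha,\Phi_b)$ such that (1.1) has a sheath for every $\Omega\ge\Omega_0$.*

**Theorem 2.6 (Necessary conditions).**

*(i) If (1.1) has a sheath, then (1.2) holds.*

*(ii) Suppose that $F_\infty>0$ at some point with $\xi_1>0$. Then there exists $\Phi_*=\Phi_*(F_\infty,\alpha,\Omega)>0$ such that (1.1) has no sheath for $\Phi_b<\Phi_*$.*

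**Remark 2.7.** Condition (2.4) covers the normalized cut-off Maxwellians $\mathrm{const}\cdot\psi(w)e^{-|\xi+Ub|^2/2\theta}$, the analogues of the end states in [17]. These contain ions that move away from the wall during part of each gyration. Theorem 2.6 (ii) shows that, for such end states, $\theta_0$ and $\Omega_0$ cannot be chosen uniformly as $\Phi_b\to0$. Theorem 2.4 allows $aU<1$ and arbitrarily small $\Omega$, which is the regime studied by Chodura.

**Remark 2.8.** Definition 2.3 excludes algebraically decaying profiles, which are expected when $K=1$. We do not prove uniqueness or stability of kinetic sheaths. Existence for arbitrary temperature together with arbitrary $\Omega$ remains open.

## 3 Reformulation and Reduction

Let $y$ be a coordinate increasing toward the wall, and write $'=d/dy$. For $m\in L^\infty(\mathbb R)$ we consider the following system for $Y=(\Phi,E,\zeta)\in\mathbb R^4$:

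$$
\begin{gathered}
\Phi'=E,\qquad E'=J/u-e^{-\Phi}+m(y)\Phi,\qquad u\zeta'=i\Omega\zeta+cE,\\
w:=(U^2+2\Phi-|\zeta|^2)^{1/2},\qquad u:=aw+c\zeta_1 .
\end{gathered}\tag{3.1}
$$

It implies $uw'=aE$. Hence for $m=0$ it is the cold system. The term $m\Phi$ will carry the whole kinetic correction.

There are two difficulties. First, the cold system has an oscillating mode. At large amplitude this mode might reverse the electric field or bring the ions to rest. We exclude both in Section 5 by means of two Lyapunov functions.

Second, gyrating ions cross a given plane in both directions, so $n_i(x)$ depends on the potential on both sides of $x$. However, the guiding centres move in one direction only. This lets us estimate the kinetic correction by a small multiple of $\Phi(x)$ itself.

Theorem 2.4 follows from the next three propositions.

**Proposition 3.1.** *Let $U>1$. There exist $\varepsilon,\kappa_1,\kappa_2,C>0$ such that each $m$ with $\|m\|_{L^\infty}\le\varepsilon$ determines a number $y_m$ and a solution $Y_m$ of (3.1) on $(-\infty,y_m]$ with the following properties. Regarded as functions of $x=y_m-y$, its components satisfy*

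$$\Phi_m\in\mathcal S(\kappa_1,\kappa_2),\quad w_m\ge U,\quad u_m\ge J/2,\quad |\zeta_m|\le C\Phi_m,\quad \|\Phi_m-\Phi_0\|_{L^\infty}\le C\|m\|_{L^\infty}.$$

*If $m_j\to m$ weakly-$*$, then $y_{m_j}\to y_m$ and $Y_{m_j}\to Y_m$ locally uniformly in $x\ge0$.*

**Proposition 3.2.** *For each $\Phi\in\mathcal S$, exactly one function $F=F[\Phi]$ satisfies condition 2 of Definition 2.3. It solves the Vlasov equation in the sense of distributions. If $\Phi_j,\Phi\in\mathcal S(\kappa_1,\kappa_2)$ and $\Phi_j\to\Phi$ in $C^1_{loc}([0,\infty))$, then the densities satisfy $n_i[\Phi_j]\to n_i[\Phi]$ in $L^1_{loc}([0,\infty))$.*

**Proposition 3.3.** *Suppose that (2.4) holds with $\theta\le1$, and let $\|m\|_{L^\infty}\le\varepsilon$. Then*

$$|n_i[\Phi_m]-J/u_m|\le C\sqrt\theta\,\Phi_m\quad\text{a.e.},$$

*where $C$ depends only on $\alpha,\Omega,\Phi_b,U,r,B$.*

*Proof of Theorem 2.4.* For $\|m\|_{L^\infty}\le\varepsilon$, define

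$$\tilde m(y):=\frac{n_i[\Phi_m]-J/u_m}{\Phi_m}(y_m-y)\quad(y<y_m),\qquad \tilde m(y):=0\quad(y\ge y_m).$$

By Proposition 3.3, $\|\tilde m\|_{L^\infty}\le C\sqrt\theta\le\varepsilon$ for small $\theta$. The closed $\varepsilon$-ball of $L^\infty(\mathbb R)$ is convex, compact and metrizable in the weak-$*$ topology. By Propositions 3.1 and 3.2, the map $m\mapsto\tilde m$ is continuous on it.

The Schauder–Tychonoff theorem gives a fixed point $m$. For this $m$, (3.1) says that $\partial_{xx}\Phi_m=n_i[\Phi_m]-e^{-\Phi_m}$. Thus $(F[\Phi_m],\Phi_m)$ is a sheath, and $\|\Phi_m-\Phi_0\|_{L^\infty}\le C\sqrt\theta$. ∎

Propositions 3.1, 3.2 and 3.3 are proved in Sections 5, 4 and 6, respectively.

## 4 Preliminary

### 4.1 Characteristics

Fix $\Phi\in\mathcal S$. The characteristics solve

$$\dot x=-u,\qquad \dot w=aE(x),\qquad \dot\zeta=i\Omega\zeta+cE(x).\tag{4.1}$$

This vector field is Lipschitz and divergence free. Let $\mathcal T$ denote differentiation along it. The energy and the guiding centre $X$ satisfy

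$$\mathcal T(|\xi|^2/2-\Phi)=0,\qquad \mathcal TX=-aw,\qquad X:=x+c\zeta_2/\Omega.\tag{4.2}$$

Consider the backward characteristic $(x(t),\xi(t))$, $t\le0$, through $(x,\xi)$. As long as $x(t)>0$, we have

$$\big||\xi(t)|^2-|\xi|^2\big|\le2\Phi_b,\qquad |\xi(t)|\le V:=(|\xi|^2+2\Phi_b)^{1/2}.\tag{4.3}$$

Suppose that it never reaches the wall. Since $w$ is monotone and bounded, $\int_{-\infty}^0E\,dt<\infty$. Hence $w(t)$ and $|\zeta(t)|$ converge as $t\to-\infty$. Since $E$ is positive and continuous and $|\dot x|\le V$, we also have $x(t)\to\infty$.

Consequently, the only candidate for $F[\Phi]$ is

$$F(x,\xi):=\begin{cases}0&\text{if the backward characteristic reaches the wall},\\ \lim_{t\to-\infty}F_\infty(\xi(t))&\text{otherwise}.\end{cases}$$

It vanishes for $w\le r$ and satisfies $0\le F\le Ae^{2\Phi_b/A}e^{-|\xi|^2/A}$.

For $w>r$, let $I=(t_-,0]$ be the maximal interval on which $x(t)>0$ and $w(t)>r$. As in [17], we exploit the one-sided velocity support. Here it controls $X$ rather than $x$.

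**Lemma 4.1.** *We have*

$$\int_I\Phi(x(t))\,dt\le\frac{e^{2\kappa_2V/\Omega}}{\kappa_1ar}\Phi(x),\qquad \mathbf 1_{\{\Omega x\le2V\}}\le\frac{e^{2\kappa_2V/\Omega}}{\Phi_b}\Phi(x).\tag{4.4}$$

*Let $g$ be locally Lipschitz and vanish for $w\le r$, and let $g(x,\cdot)\to F_\infty$ uniformly as $x\to\infty$. Then*

$$(F-g)(x,\xi)=-\int_I\mathcal Tg\,dt-g_{\rm wall}.\tag{4.5}$$

*Here $g_{\rm wall}=g(0,\xi(t_-))$ if $I$ ends at the wall, and $g_{\rm wall}=0$ otherwise. The first case occurs only if $\Omega x\le2V$.*

*Proof.* By (4.2) and (4.3), $x(t)\ge x+ar|t|-2V/\Omega$ on $I$. This proves the last assertion. It also gives

$$\Phi(x(t))\le\Phi(x)\exp(2\kappa_2V/\Omega-\kappa_1ar|t|),$$

which yields the first inequality in (4.4). The second follows from $\Phi(x)\ge\Phi_be^{-\kappa_2x}$.

To obtain (4.5), integrate $\mathcal T(F-g)=-\mathcal Tg$ over $I$. If $t_-=-\infty$, then $F-g$ tends to zero there. If $w(t_-)=r$, then $F=g=0$ at that point. If $x(t_-)=0$, then $F=0$. ∎

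*Proof of Proposition 3.2.* Take $g=F_\infty$, for which $\mathcal Tg=E\partial_uF_\infty$. Then (2.3) and (4.3)–(4.5) give

$$|F(x,\xi)-F_\infty(\xi)|\le Ce^{-|\xi|^2/2A}\,\Phi(x),\tag{4.6}$$

uniformly on $\mathcal S(\kappa_1,\kappa_2)$. Hence $F$ satisfies condition 2. It is a distributional solution because it is constant along a measure-preserving Lipschitz flow.

For the continuity, extend the fields to $x<0$ by their values at $x=0$. The characteristics for $\Phi_j$ converge locally uniformly to those for $\Phi$. The characteristics that meet $\{x=\xi_1=0\}$ fill a locally Lipschitz image of $\mathbb R^3$, which is a null set in $\mathbb R^4$. Take $(x,\xi)$ outside this set.

If its backward characteristic reaches the wall, it does so transversally, and $F[\Phi_j](x,\xi)=0$ for large $j$. Otherwise, for fixed $t<0$ and large $j$, (4.6) gives

$$F[\Phi_j](x,\xi)=F_\infty(\xi_j(t))+O(\Phi_j(x_j(t))).$$

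Letting $j\to\infty$ and then $t\to-\infty$, we obtain $F[\Phi_j](x,\xi)\to F[\Phi](x,\xi)$. Dominated convergence completes the proof. ∎

### 4.2 The profile near infinity

Let $U>1$. The linearization $Y'=\mathcal AY$ of (3.1) at $Y=0$, with $m=0$, is

$$\Phi'=E,\qquad E'=(1-U^{-2})\Phi-c\zeta_1/J,\qquad J\zeta'=i\Omega\zeta+cE.$$

Its eigenvalues $\lambda$ solve

$$(\lambda^2-1+U^{-2})(J^2\lambda^2+\Omega^2)+c^2\lambda^2=0.$$

As a quadratic in $\lambda^2$, this has roots of opposite signs. The eigenvalues are therefore $\pm\kappa$ and $\pm ik$ with $\kappa,k>0$. The eigenvector for $\kappa$ is $\mathbf e=(1,\kappa,c\kappa/(J\kappa-i\Omega))$, and the linear functionals

$$\Phi,\quad E,\quad \zeta_1,\quad \zeta_2,\quad cE-\Omega\zeta_2\tag{4.7}$$

are all positive on $\mathbf e$.

Let $\Pi$ be the spectral projection onto $\mathbf e$, and write $\Pi Y=\sigma\mathbf e$. We use the norm $|Y|=|\sigma|+\tau$. Here $\tau$ is a norm of $(1-\Pi)Y$ that does not increase under $e^{\mathcal Ay}$ for $y\ge0$.

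**Lemma 4.2.** *For sufficiently small $\rho,\varepsilon>0$ and $\|m\|_{L^\infty}\le\varepsilon$, the system (3.1) has a unique solution $Y_m$ on $(-\infty,0]$ with $\Pi Y_m(0)=\rho\mathbf e$ and $|Y_m|\le2\rho e^{\kappa y/2}$. On this solution, each functional in (4.7) is at least $|Y_m|/C>0$. Moreover, $\|Y_m-Y_0\|_{L^\infty}\le C\|m\|_{L^\infty}$.*

*Proof.* Fix $\mu\in(0,1]$ so small that the functionals (4.7) are at least $|Y|/C$ on the cone $\{\tau\le\mu\sigma\}$. Write (3.1) as $Y'=\mathcal AY+R(y,Y)$. Then $R(y,0)=0$, and on $\{|Y|\le2\rho\}$ the map $R$ has Lipschitz constant $L\le C(\rho+\varepsilon)$. Choose $\rho$ and $\varepsilon$ so that $L\le\mu\kappa/8$.

The required solutions are those of

$$Y(y)=\rho e^{\kappa y}\mathbf e-\int_y^0e^{\kappa(y-s)}\Pi R\,ds+\int_{-\infty}^ye^{\mathcal A(y-s)}(1-\Pi)R\,ds.$$

In the norm $\sup_{y\le0}e^{-\kappa y/2}|Y|$, the right side has Lipschitz constant at most $4L/\kappa\le1/2$ on the ball of radius $2\rho$. This gives existence, uniqueness and the bound on $Y_m-Y_0$.

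Next put $D:=\tau-\mu|\sigma|$. Since $\tau'\le L|Y|$ and $|\sigma|'\ge\kappa|\sigma|-L|Y|$,

$$D'\le(1+\mu)LD+\{(1+\mu)^2L-\mu\kappa\}|\sigma|\le(1+\mu)LD.$$

Thus $e^{-(1+\mu)Ly}D$ is nonincreasing. It tends to zero as $y\to-\infty$, so $D\le0$. Since $Y$ never vanishes and $\sigma(0)>0$, the solution stays in the cone. ∎

## 5 Cold Ions

### 5.1 Global monotonicity

Let $U>1$. We continue $Y_0$ in the time variable $t$ defined by $dy=u\,dt$. Put

$$n:=e^{-\Phi},\qquad p:=\zeta_1/c,\qquad Z:=\Omega\zeta_2/c,\qquad P:=E-Z.$$

The equations become

$$\dot n=-nuE,\quad \dot E=J-nu,\quad \dot w=aE,\quad \dot p=P,\quad \dot Z=\Omega^2p,\quad u=aw+c^2p.\tag{5.1}$$

By Lemma 4.2, $E$, $p$, $Z$ and $P$ are positive near $t=-\infty$, and they tend to zero exponentially there.

**Lemma 5.1.** *The solution exists for all $t\in\mathbb R$ and satisfies $E,p,Z>0$ and $u>J$. Moreover, $\Phi\to\infty$ as $t\to\infty$, and $P>0$ whenever $c^2n\ge2\Omega^2$.*

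*Proof.* Let $(-\infty,t_*)$ be the maximal interval on which $E>0$ and $p>0$. On it we have $Z>0$, $w>U$ and $u>aw$. Since $\dot E\le J$, the solution cannot blow up at a finite $t_*$.

Set $\omega^2:=\Omega^2+c^2n$ and $f:=J-anw$. Then

$$\dot P=f-\omega^2p,\qquad \dot E=f-c^2np,\qquad \dot f=anE(uw-a)>0,\qquad \frac{d}{dt}\omega^2=-c^2nuE<0.\tag{5.2}$$

*Step 1: $p$ does not vanish.* We use an energy argument of Sonin–Pólya type [18, §7.31]. By (5.2),

$$\frac d{dt}\left(P^2+\omega^2p^2-2fp\right)=-c^2nuEp^2-2\dot fp<0.$$

Hence

$$P^2+\omega^2p^2<2fp\qquad\text{for all finite }t\le t_*.\tag{5.3}$$

In particular, if $t_*<\infty$, then $p(t_*)>0$ and therefore $E(t_*)=0$.

*Step 2: $P>0$ at every $t\le t_*$ with $c^2n\ge2\Omega^2$.* Suppose not. Since $n$ decreases, the first zero $t_1$ of $P$ satisfies $c^2n\ge2\Omega^2$ on $(-\infty,t_1]$. Put

$$s:=u^2-a^2>0,\qquad W:=ZP+\tfrac12P^2,\qquad \Gamma:=\tfrac12a^2Z^2P^2+\tfrac{2+a^2}6ZP^3+\tfrac18P^4.$$

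From (5.1) and (5.2) we obtain

$$\ddot P+\omega^2P=nsE,\qquad \dot u=P+a^2Z,\qquad \dot W=E\dot P+\Omega^2pP,\qquad \partial_P\Gamma=\dot uW.$$

Let $\mathcal Q$ be the sum of the five quantities differentiated below:

$$
\begin{aligned}
\tfrac d{dt}\left(\tfrac12\dot P^2+\tfrac12\omega^2P^2\right)&=nsE\dot P-\tfrac12c^2nuEP^2,\\
\tfrac d{dt}(-nsW)&=-nsE\dot P-\Omega^2nspP+nusEW-2nu\dot uW,\\
\tfrac d{dt}(-uW\dot P)&=-nusEW+u\omega^2PW-\dot uW\dot P-uE\dot P^2-\Omega^2upP\dot P,\\
\tfrac d{dt}\left(\tfrac12\Omega^2upP^2\right)&=\Omega^2upP\dot P+\tfrac12\Omega^2(\dot up+uP)P^2,\\
\tfrac d{dt}\Gamma&=\dot uW\dot P+\Omega^2p\left(a^2ZP^2+\tfrac{2+a^2}6P^3\right).
\end{aligned}
$$

Adding them and using $E=Z+P$, we find

$$\dot{\mathcal Q}=-uE\dot P^2-\Omega^2nspP-2a^2nuZ^2P+(C_1Z+C_2P)P^2,$$

where

$$C_1=u\left\{\Omega^2+(\tfrac12c^2-2-a^2)n\right\}+\tfrac32a^2\Omega^2p,\qquad C_2=u(\Omega^2-n)+\tfrac{5+a^2}6\Omega^2p.$$

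Now $\Omega^2\le c^2n/2$ and $c^2p<u$, so $\Omega^2p\le nu/2$. It follows that

$$C_1\le-(1+\tfrac54a^2)nu,\qquad C_2\le-\tfrac1{12}(1+5a^2)nu.$$

Thus $\dot{\mathcal Q}<0$ on $(-\infty,t_1)$. This contradicts $\mathcal Q(-\infty)=0$ and $\mathcal Q(t_1)=\frac12\dot P(t_1)^2\ge0$.

*Step 3: $t_*=\infty$.* Suppose that $t_*<\infty$. Then $P(t_*)=-Z(t_*)<0$. Let $t_2<t_*$ be the last zero of $P$. The subscripts $*$ and $2$ will denote values at $t_*$ and $t_2$. We have $p_2>p_*$, and Step 2 gives $c^2n<2\Omega^2$ on $[t_2,t_*]$.

On this interval, (5.3) yields $f>\frac12\omega^2p$, and hence

$$\dot E>\tfrac12(\Omega^2-c^2n)p>-\tfrac12\dot Z.$$

Integrating, and using $E_2=Z_2$ and $E_*=0$, we obtain

$$3Z_2<Z_*.\tag{5.4}$$

Since $\dot E(t_*)\le0$, we have $f_*\le c^2n_*p_*$. Then (5.3) gives

$$Z_*^2=P_*^2<(c^2n_*-\Omega^2)p_*^2<\Omega^2p_*^2.\tag{5.5}$$

Finally, $f$ is increasing, so $P^2<2f_*p\le4\Omega^2p_*p$ for all $t\le t_*$. Therefore

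$$\frac d{dt}p^{3/2}\le3\Omega p_*^{1/2}p=\frac{3p_*^{1/2}}\Omega\dot Z.$$

Integrating up to $t_2$ and using $p_2>p_*$, we get $\Omega p_*<3Z_2$. Together with (5.4) and (5.5), this gives $Z_*<\Omega p_*<3Z_2<Z_*$, which is absurd.

It remains to show that $\Phi\to\infty$. We have $\Phi=\int_{-\infty}^tuE\ge J\int_{-\infty}^tE=J\big(p+\int_{-\infty}^tZ\big)$, and $Z$ is positive and increasing. ∎

### 5.2 Solvability

*Proof of Proposition 3.1.* Apply Lemma 4.2 with $\rho$ so small that $\Phi<\Phi_b$ at $y=0$. By Lemma 5.1, $Y_0$ reaches $\Phi=\Phi_b$ at a unique point $y_0>0$. On $[0,y_0+1]$ it satisfies $E>0$, $u>J$ and $w>U$.

After decreasing $\varepsilon$, Gronwall's inequality extends $Y_m$ to $y\le y_0+1$ with $|Y_m-Y_0|\le C\|m\|_{L^\infty}$. On $[0,y_0+1]$ we then have $E\ge1/C$ and $u\ge J/2$. Hence $\Phi=\Phi_b$ at a unique point $y_m$, and $|y_m-y_0|\le C\|m\|_{L^\infty}$. The stated bounds follow from these facts, Lemma 4.2 and $uw'=aE>0$.

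If $m_j\to m$ weakly-$*$, the functions $Y_{m_j}$ are equi-Lipschitz. Every locally uniform limit solves (3.1) with coefficient $m$ and satisfies the conditions of Lemma 4.2. It therefore equals $Y_m$. Since $E\ge1/C$ near $y_m$, we also have $y_{m_j}\to y_m$. ∎

*Proof of Theorem 2.1.* For any solution of (1.3), $\Phi$ and $\partial_{xx}\Phi$ tend to zero, so $E\to0$. Differentiation then shows that

$$w^2+|\zeta|^2=U^2+2\Phi,\qquad U(w-U)=1-e^{-\Phi}+E^2/2.\tag{5.6}$$

If $\Phi$ vanished at a point, (5.6) would force $E=\zeta=0$ and $w=U$ there, and the solution would be constant. Hence $\Phi>0$ and $w>U$.

*Necessity.* By (5.6), $2\Phi\ge2(1-e^{-\Phi})+U^{-2}(1-e^{-\Phi})^2$. Dividing by $\Phi^2$ and letting $x\to\infty$ gives $U\ge1$.

*Existence for $U>1$.* Take $Y_0$ from Proposition 3.1 and use Lemma 5.1.

*Existence for $U=1$.* Let $U\downarrow1$. By (5.6) and $u>J$, the solutions are bounded together with their derivatives. A subsequence converges to a solution of the differential equations with $U=1$. The limit satisfies (5.6), $\Phi(0)=\Phi_b$, $u\ge a$ and $\Phi,E,\zeta_1,\zeta_2\ge0$.

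The functions $\Phi$ and $\zeta_2$ are monotone and bounded, and all derivatives are bounded. Hence $E,\zeta_1\to0$ as $x\to\infty$. The equations for $\zeta_1$ and $E$ then give $\zeta_2\to0$ and $J/u-e^{-\Phi}\to0$. The limits of $w$ and $\Phi$ thus satisfy $e^{2\Phi}=w^2=1+2\Phi$, so $(w,\Phi)\to(1,0)$. Being analytic and nonconstant, $\Phi$ is strictly decreasing.

*Uniqueness for $U>1$.* Any solution gives a trajectory $Y$ of (3.1), with $m=0$, that tends to zero as $y\to-\infty$. It lies in the zero set of the first integral

$$\tfrac12E^2+1-e^{-\Phi}-U(w-U)=\tfrac12\{E^2+|\zeta|^2-(1-U^{-2})\Phi^2\}+O(|Y|^3).$$

The quadratic part is nondegenerate and invariant under $e^{\mathcal Ay}$. Let $\sigma_\pm$ and $\sigma_0$ be eigencoordinates for $\pm\kappa$ and $\pm ik$. In these coordinates the quadratic part equals $q_1\sigma_+\sigma_-+q_2|\sigma_0|^2$ with $q_2\ne0$.

Put $M(y):=\sup_{s\le y}|Y(s)|$. Integrating the equation for $\sigma_-$ from $-\infty$ gives $\sigma_-=O(M^2)$. The first integral then gives $|\sigma_0|^2=O(M^3)$. Hence $M\le CN$ near $-\infty$, where $N(y):=\sup_{s\le y}|\sigma_+(s)|$.

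The equation for $\sigma_+$ now yields $N(y-1)\le e^{-\kappa}N(y)+CN(y)^2$. Thus $Y=o(e^{\kappa y/2})$, and $Y$ lies on the one-dimensional unstable manifold. Since $\Phi>0$, it is a translate of $Y_0$. The condition $\Phi(0)=\Phi_b$ fixes the translation. ∎

## 6 Estimates on the Ion Density

### 6.1 Low temperature

*Proof of Proposition 3.3.* Write $\Phi=\Phi_m$, $\bar u=u_m$ and $\bar\xi(x)=(w_m,\zeta_m)(x)$. Put $\eta:=\xi-\bar\xi(x)$. By (3.1) and (4.1), in the coordinates $(w,\zeta)$,

$$\mathcal T\eta=\big(0,\,i\Omega(\zeta-\zeta_m)\big)-\frac{u-\bar u}{\bar u}\,\big(aE,\,i\Omega\zeta_m+cE\big).\tag{6.1}$$

The first term is a rotation about $b$. The second is bounded by $C\Phi|\eta|$.

We compare $F=F[\Phi]$ with $g(x,\xi):=F_\infty(\eta-Ub)$. Since $w_m\ge U$, this function vanishes for $w\le r$, so Lemma 4.1 applies. The rotation in (6.1) does not contribute to $\mathcal Tg$. Hence (2.4) gives

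$$|g|+\Phi^{-1}|\mathcal Tg|\le C\theta^{-3/2}e^{-|\eta|^2/2B\theta}.$$

We claim that $|\eta(t)|\ge c_0|\eta(0)|$ on $I$ for some uniform $c_0>0$. For $|\xi|$ larger than a suitable constant, this follows from (4.3) and the boundedness of $\bar\xi$. For the remaining $\xi$, it follows from $|\mathcal T|\eta||\le C\Phi|\eta|$, (4.4) and Gronwall's inequality.

Lemma 4.1 now yields

$$|F-g|\le Ce^{C|\xi|}\,\Phi(x)\,\theta^{-3/2}e^{-c_0^2|\eta|^2/2B\theta},\qquad\text{so that}\qquad \int|\eta||F-g|\,d\xi\le C\sqrt\theta\,\Phi.\tag{6.2}$$

Integrating the Vlasov equation in $\xi$ and using (4.6), we have $\int uF\,d\xi=\int uF_\infty\,d\xi$. A translation in $\xi$ gives $\int(u-\bar u)g\,d\xi=\int uF_\infty\,d\xi-J$. Subtracting,

$$\bar u\,n_i-J=-\int(u-\bar u)(F-g)\,d\xi.$$

The proposition follows from (6.2) and $\bar u\ge J/2$. ∎

### 6.2 Strong field

*Proof of Theorem 2.5.* Let

$$n_0(\phi):=\int\frac{wF_\infty}{\sqrt{w^2+2\phi}}\,d\xi,\qquad q_0(\phi):=\frac{n_0(\phi)-e^{-\phi}}\phi.$$

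Up to the use of $w$ in place of the normal velocity, $n_0$ is the unmagnetized density of [16]. By Jensen's inequality, $n_0(\phi)\ge(1+2K\phi)^{-1/2}\ge e^{-K\phi}$. Also $q_0(0+)=1-K>0$. We can therefore fix $\kappa_1,\kappa_2>0$ with $5\kappa_1^2\le q_0\le\kappa_2^2/5$ on $(0,\Phi_b]$.

Let $M>0$ be a constant chosen below, and assume that $\Omega\ge\max\{1,\kappa_2,M/\kappa_1\}$. Define

$$Q:=\{q\in L^\infty(0,\infty)\mid 4\kappa_1^2-Me^{-\Omega x}\le q\le\kappa_2^2/4+Me^{-\Omega x}\}.$$

For $q\in Q$, consider the equation $\partial_xk=k^2-q$, solved in the direction of decreasing $x$. It has the lower barrier $2\kappa_1-M\Omega^{-1}e^{-\Omega x}$ and the upper barrier $\kappa_2/2+M\Omega^{-1}e^{-\Omega x}$. Hence it has a solution on $[0,\infty)$ with $\kappa_1\le k\le\kappa_2$. This solution is unique, because a nonzero difference of two such solutions would grow exponentially.

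The function $\Phi^q:=\Phi_b\exp(-\int_0^xk)$ belongs to $\mathcal S$ and solves $\partial_{xx}\Phi^q=q\Phi^q$. By compactness and uniqueness, $q\mapsto\Phi^q$ is continuous from the weak-$*$ topology to $C^1_{loc}$.

We estimate $n_i[\Phi]$ for $\Phi=\Phi^q$. Write $F_\infty=H(w^2/2,\zeta)$ for $w>0$, with $H(s,\zeta)=0$ for $s\le r^2/2$. For $w>0$, let $g_0$, $g_1$, $g_2$ be the values at $(s,\zeta)=(w^2/2-\Phi,\zeta)$ of

$$H,\qquad \partial_{\zeta_1}H-\zeta_1\partial_sH,\qquad \partial_{\zeta_2}H-\zeta_2\partial_sH.$$

Extend them by zero to $w\le0$. We have $\mathcal T(w^2/2-\Phi)=-c\zeta_1E$, and $H$ is radial in $\zeta$. Therefore

$$\mathcal Tg_0=cEg_1,\qquad \mathcal Tg_2=\Omega g_1+O(Ee^{-|\xi|^2/2A}).$$

Moreover, $|\mathcal TE|\le|u|(M+\kappa_2^2)\Phi$. Thus $g:=g_0-c\Omega^{-1}Eg_2$ satisfies

$$|g|\le Ce^{-|\xi|^2/2A},\qquad |\mathcal Tg|\le C(1+M)\Omega^{-1}\Phi\,e^{-|\xi|^2/2A},$$

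where $C$ is independent of $M$ and $\Omega$.

We apply Lemma 4.1, bounding the wall term by means of $\mathbf 1_{\{\Omega x\le2V\}}\le e^{4V-2\Omega x}$. Since $\int g_0\,d\xi=n_0(\Phi)$ and $e^{-\Omega x}\le\Phi/\Phi_b$, we obtain

$$|n_i[\Phi]-n_0(\Phi)|\le C_*\left\{(1+M)\Omega^{-1}+e^{-\Omega x}\right\}\Phi,$$

with $C_*$ independent of $M$ and $\Omega$.

Take $M:=C_*$ and then $\Omega$ large. The map $q\mapsto(n_i[\Phi^q]-e^{-\Phi^q})/\Phi^q$ then sends $Q$ into itself. It is weak-$*$ continuous by Proposition 3.2. The Schauder–Tychonoff theorem gives a fixed point, and hence a sheath. ∎

## 7 Necessary Conditions

*Proof of Theorem 2.6 (i).* Let $\beta_*\in[\kappa_1,\kappa_2]$ be the abscissa of convergence of $\hat\Phi(\beta):=\int_0^\infty e^{\beta x}\Phi\,dx$. Since $\Phi$ is monotone, $\Phi=O(e^{-\beta x})$ for every $\beta<\beta_*$. We write $\equiv$ for equality on $0<\beta<\beta_*$ modulo functions holomorphic in $\{0<\operatorname{Re}\beta<2\beta_*\}$. Thus the transform of any function bounded by $C\Phi^2$ is $\equiv0$.

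In the absence of an electric field, an ion advances toward the wall in time $\tau$ by

$$\ell(\tau,\xi)=aw\tau+\frac c\Omega\operatorname{Im}\{\zeta(e^{i\Omega\tau}-1)\}.$$

For $w>0$, put $\varphi_\beta(\xi):=\int_0^\infty e^{-\beta\ell}\,d\tau$. This function is holomorphic in $\operatorname{Re}\beta>0$. On $\{w\ge r/2\}$, it and its gradient are $O(e^{C|\xi|})$, locally uniformly in $\beta$. It satisfies

$$\mathcal T(e^{\beta x}\varphi_\beta)=e^{\beta x}(-1+E\partial_u\varphi_\beta).$$

Define

$$\chi(\beta):=-\beta\int F_\infty\partial_u\varphi_\beta\,d\xi=\beta^2\int F_\infty\int_0^\infty\left(a^2\tau+c^2\frac{\sin\Omega\tau}\Omega\right)e^{-\beta\ell}\,d\tau\,d\xi.$$

We test the equation $\mathcal T(F-F_\infty)=-E\partial_uF_\infty$ with $e^{\beta x}\varphi_\beta$, multiplied by a cut-off that removes a neighbourhood of $x=0$. By (4.6), the terms containing $E(F-F_\infty)$ or a derivative of the cut-off are $\equiv0$. Therefore

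$$\int_0^\infty e^{\beta x}(n_i-1)\,dx\equiv-\frac{\chi(\beta)}\beta\int_0^\infty e^{\beta x}E\,dx\equiv-\chi(\beta)\hat\Phi(\beta).$$

On the other hand, $n_i-1=\partial_{xx}\Phi-\Phi+O(\Phi^2)$. Hence

$$\{\beta^2-1+\chi(\beta)\}\hat\Phi(\beta)\equiv0.$$

By Landau's theorem [19, Chapter II, Theorem 5b], the Laplace transform of a nonnegative function is singular at its abscissa of convergence. Consequently,

$$\chi(\beta_*)=1-\beta_*^2<1.$$

It remains to show that $\chi(\beta)\ge K$ for $\beta>0$; compare the polarisation condition in [6]. The average of $e^{-\beta\ell}$ over $\arg\zeta$ has the form $e^{-\beta aw\tau}j(\tau)$. Here $j\ge1$ by Jensen's inequality, and $j$ depends on $\tau$ only through $|e^{i\Omega\tau}-1|$.

The term $a^2\tau$ in $\chi$ therefore contributes at least $K$. The sine term is nonnegative: pair points symmetric about the midpoint of each period, and use that $e^{-\beta aw\tau}$ decreases. Thus $K\le\chi(\beta_*)<1$. ∎

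*Proof of Theorem 2.6 (ii).* Suppose that sheaths exist along a sequence $\Phi_b\to0$. The Gaussian bound on $F$ in Section 4.1 is uniform along this sequence. Hence $|\partial_{xx}\Phi|\le C$, and so $\|E\|_{L^\infty}\to0$.

Choose a small closed ball $B_0\subset\{\xi_1>0\}$ with $\int_{B_0}F_\infty\,d\xi>0$. There is a fixed $l>0$ such that every backward characteristic from $(0,l)\times B_0$ reaches the wall. Thus $F=0$ on this set.

By (4.5) with $g=F_\infty\ge0$, we have

$$(F-F_\infty)_+\le\int_IE|\nabla F_\infty|\,dt.$$

We integrate this over $D_R:=(0,l)\times\{|\xi|<R\}$. By (4.2), a characteristic with $w>r$ spends time at most $(l+2R/\Omega)/(ar)$ in $D_R$. The flow preserves measure, and $\int_0^\infty E\,dx=\Phi_b$. Fubini's theorem therefore gives

$$\iint_{D_R}(F-F_\infty)_+\,dx\,d\xi\le\frac{l+2R/\Omega}{ar}\,\|\nabla F_\infty\|_{L^1}\,\Phi_b\to0.$$

Since $R$ is arbitrary and the velocity tails are uniformly small,

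$$\limsup\int_0^l(n_i-1)\,dx\le-l\int_{B_0}F_\infty\,d\xi<0.$$

But the Poisson equation gives $\int_0^l(n_i-1)\,dx=E(0)-E(l)+O(\Phi_b)\to0$. This is a contradiction. ∎

## Appendix A. The Double Structure

We first check that the profiles are well defined. Put $\zeta_*:=(u_*-aw_*)/c$. Then $\zeta_*(0)=0$ and $\zeta_*>0$ for $\phi>0$. Using $dw_*/d\phi=a/u_*$, we compute

$$S(0)=0,\qquad \frac{dS}{d\phi}=\frac{2\zeta_*(1-u_*^2)}{cu_*}.$$

Hence $0<S\le C\phi^2$ on $(0,\Phi_c]$. So (2.1) defines a continuous function decreasing from $\Phi_c$ to $0$. The problem (2.2) is uniquely solvable by quadrature, because $(1+2s)^{-1/2}>e^{-s}$ for $s>0$.

*Proof of Theorem 2.2.* Let $2\Omega^2\le c^2e^{-\Phi_b}$. By Lemma 5.1, $\dot u=P+a^2Z>0$. Thus $\Phi$, $w$ and $u$ all decrease in $x$. By (5.6), all unknowns are bounded uniformly in $\Omega$, and $u\ge J$.

Put $z:=\Omega x$, $h_1:=\Phi-u^2/2$ and $h_2:=Ju+e^{-\Phi}-E^2/2$. From (1.3),

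$$\partial_zh_1=-c\zeta_2,\qquad \partial_zh_2=Jc\zeta_2/u,\qquad \partial_z\zeta_2=-\zeta_1/u.\tag{A.1}$$

*The outer limit.* Along a subsequence, $h_1$, $h_2$ and $\zeta_2$ converge locally uniformly in $z\ge0$. By Helly's theorem, $\Phi$, $w$ and $u$ converge pointwise. Since $\int E\,dz=\Omega\Phi_b$, we may also assume that $E\to0$ almost everywhere. We keep the same letters for the limits.

The equation $\Omega^2\partial_{zz}\Phi=J/u-e^{-\Phi}$ and (5.6) give, almost everywhere,

$$u=u_*(\Phi),\quad w=w_*(\Phi),\quad \zeta_1=\zeta_*(\Phi),\quad \zeta_2=\sqrt{S(\Phi)},\quad h_1=h(\Phi):=\Phi-u_*(\Phi)^2/2.$$

The function $h$ increases on $[0,\Phi_c]$ and decreases beyond $\Phi_c$.

Suppose that $\Phi>\Phi_c$ on an interval. Then $h_1$ is nondecreasing there, and (A.1) forces $\zeta_2=0$. This contradicts $\partial_z\zeta_2=-\zeta_*/u<0$. Therefore $\Phi\le\Phi_c$ for $z>0$. It follows that $\Phi=h^{-1}(h_1)$ is continuous and

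$$\partial_zh(\Phi)=-c\sqrt{S(\Phi)}.\tag{A.2}$$

Put $u_0:=u_*(\Phi(0+))$, so that $u_0\le1$.

*The inner limit.* In the variable $x$, a further subsequence converges locally uniformly, together with derivatives, to a monotone pair $(\tilde\Phi,\tilde u)$ with

$$\partial_{xx}\tilde\Phi=J/\tilde u-e^{-\tilde\Phi},\qquad \tilde\Phi(0)=\Phi_b.$$

By (A.1), $h_1$ and $h_2$ are constant on this pair, and they equal their outer values at $z=0$. As $x\to\infty$, the pair tends to $(\phi_1,u_1)$ with $u_1=Je^{\phi_1}$. Hence

$$u_0+u_0^{-1}=u_1+u_1^{-1},\qquad \log u_0-u_0^2/2=\log u_1-u_1^2/2.$$

The first relation gives $u_1=u_0$ or $u_1=1/u_0$. In the latter case the second relation reads $\sinh(2\log u_1)=2\log u_1$, so $u_1=u_0=1$. In both cases $u_1=u_0\le1$.

In particular, $\phi_1\le\Phi_c<\Phi_b$, so $\tilde\Phi$ is not constant. It satisfies

$$\tfrac12(\partial_x\tilde\Phi)^2=\int_{\phi_1}^{\tilde\Phi}\left[J\{u_1^2+2(\phi-\phi_1)\}^{-1/2}-e^{-\phi}\right]d\phi.$$

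The integrand vanishes at $\phi_1$, where its derivative is $e^{-\phi_1}(1-u_1^{-2})$. Since the left side is nonnegative, $u_1\ge1$. We conclude that $u_0=u_1=1$. Therefore $\tilde\Phi=\Phi^D$, and (A.2) shows that the outer limit is $\Phi^C$.

The limits do not depend on the subsequence. All the functions involved are monotone, the limits are continuous, and $\Phi^D(\infty)=\Phi^C(0)=\Phi_c$. Splitting the half-line into $x\le L$, $L\le x\le1/(L\Omega)$ and $x\ge1/(L\Omega)$, and letting $\Omega\to0$ and then $L\to\infty$, we obtain the uniform convergence. ∎
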